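# A one-page proof of the criterion for disjointly strictly singular inclusions between variable Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández, Ruiz and Sanchiz characterized the disjointly strictly singular inclusions $L^{p(\cdot)}(\mu)\hookrightarrow L^{q(\cdot)}(\mu)$ over an atomless finite measure, for bounded or unbounded exponents. We give a short, self-contained proof of their theorem, with all six equivalent conditions. It rests on two facts: a geometric mean of two numbers lies between them, and a divergent series cannot be dominated by a convergent geometric one. The proof works for every finite measure. It also shows that the six conditions express the vanishing of the same number.

## 1. The theorem

An *exponent* on a measure space $(\Omega,\mu)$ is a measurable function $p:\Omega\to[1,\infty)$, not necessarily bounded. Put
$$
\rho_p(f)=\int_\Omega |f|^p\,d\mu,\qquad \|f\|_p=\inf\{\lambda>0:\rho_p(f/\lambda)\le 1\}.
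$$
The space $L^{p(\cdot)}$ consists of the measurable $f$ with $\|f\|_p<\infty$. For $0<\mu(E)<\infty$, the function
$$
e_E=\mu(E)^{-1/p(\cdot)}\chi_E
$$
satisfies $\rho_p(e_E)=\|e_E\|_p=1$. We write $f^*$ for the decreasing rearrangement of $f\ge0$. It is nonincreasing on $(0,\mu(\Omega))$ and has the same distribution as $f$ [1, Chapter 2].

A bounded inclusion $i:L^{p(\cdot)}\hookrightarrow L^{q(\cdot)}$ is called

- *$L$-weakly compact* if $\sup_{\|f\|_p\le1}\|f\chi_{A_n}\|_q\to0$ whenever $\chi_{A_n}\to0$ a.e.;
- *$M$-weakly compact* if $\|f_n\|_q\to0$ for every bounded disjoint sequence $(f_n)$ in $L^{p(\cdot)}$;
- *disjointly strictly singular* (DSS) if it is not an isomorphism on the closed span of any normalized disjoint sequence.

**Theorem 1.** *Let $0<m=\mu(\Omega)<\infty$, let $p,q$ be exponents with $q<p$ a.e., and put*
$$
s=\frac{pq}{p-q}.
$$
*The following are equivalent for the inclusion $i:L^{p(\cdot)}\hookrightarrow L^{q(\cdot)}$.*

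1. *$\displaystyle\int_0^m a^{s^*(x)}\,dx=\int_\Omega a^{s}\,d\mu$ is finite for every $a>1$.*
2. *$i$ is $L$-weakly compact.*
3. *$i$ is $M$-weakly compact.*
4. *$i$ is DSS.*
5. *$i$ is not an isomorphism on the closed span of any disjoint sequence of the form $(e_{E_n})$.*
6. *$\displaystyle\lim_{x\to m^-}(m-x)^{(1/s)^*(x)}=0$.*

### Previous results

For atomless $\mu$, this is the main theorem of Hernández, Ruiz and Sanchiz [5, Theorem 4.8]. Numbering and comparisons refer to the arXiv version of that paper.

Two earlier papers treat bounded exponents. Flores, Hernández, Ruiz and Sanchiz [4] gave sufficient conditions for DSS on $[0,1]$, and a necessary condition of type (6). Edmunds, Gogatishvili and Nekvinda [3, Theorem 3.4] proved an equivalent form of (1)$\Leftrightarrow$(2) on bounded open subsets of $\mathbb R^n$.

The only previous proof of the full theorem that I know is the one in [5]. It has three substantial parts.

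- (1)$\Rightarrow$(2) uses Hölder's inequality for variable exponent norms and a criterion for $\|\chi_{A_n}\|_s\to0$ (Proposition 3.2).
- (5)$\Rightarrow$(6) is the main step (Proposition 3.3). It chooses and thins out a sequence along which (6) fails, and transfers intervals from the rearrangement back to $\Omega$. It then proves two basic sequences equivalent by two long chains of estimates on tails of series.
- (6)$\Rightarrow$(1) uses three further lemmas (Lemmas 3.5–3.7).

### What is new

The proof below goes directly from (5) to (1). When (1) fails, the sets that violate (5) need no construction: they are a subsequence of the level sets $\{n\le s<n+1\}$. A single pointwise inequality then gives both (5)$\Rightarrow$(1) and (1)$\Rightarrow$(2). The proof uses neither Hölder's inequality nor equivalence of basic sequences. Rearrangements occur only in the calculus fact (1)$\Leftrightarrow$(6).

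There are three by-products. Atomlessness is not needed in Theorem 1. The same steps give an exact quantitative form of it (Theorem 2). The infinite measure theorem of [5] also follows in a few lines (Proposition 3).

Some ingredients have precedents. The exponent $s$ goes back to Nakano [6]. The upper bound in (B) below is a weak form of Young's inequality, a standard tool in this theory [2, Chapter 3]. The functions $e_E$, and the idea of bounding coefficients before comparing modulars, appear in [4, 5]. Level sets of $p-q$ are used for a sufficient condition in [4]. The majorant $t^{-1/2}$ in the last step is that of [5, Lemma 3.7]. No result of these works is assumed.

## 2. Proof of Theorem 1

For any exponent $r$ and $0\le\lambda\le1$ we have $\rho_r(\lambda f)\le\lambda\rho_r(f)$. With monotone convergence, this gives the usual relations
$$
\|f\|_r\le\max\{1,\rho_r(f)\},\qquad\quad \rho_r(f)\le\|f\|_r\ \text{ if }\ \|f\|_r\le1. \tag{A}
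$$

Let $x\ge0$ and $a\ge1$. Since $q/p+q/s=1$, the number $(ax)^q=(x^p)^{q/p}(a^s)^{q/s}$ is a weighted geometric mean of $x^p$ and $a^s$. Hence, almost everywhere on $\Omega$,
$$
\min\{x^p,a^s\}\ \le\ (ax)^q\ \le\ \max\{x^p,a^s\}. \tag{B}
$$

If $\|f\|_p\le1$, the upper bound in (B) gives $\rho_q(af\chi_A)\le1+\int_Aa^s\,d\mu$ for every measurable $A$. So by (A),
$$
\|f\chi_A\|_q\le\frac1a\Big(1+\int_Aa^s\,d\mu\Big). \tag{C}
$$
Taking $a=1$ and $A=\Omega$ shows that $i$ is bounded.

**(1)$\Rightarrow$(2).** If $\chi_{A_n}\to0$ a.e., the right side of (C) with $A=A_n$ tends to $1/a$ by dominated convergence. It does not depend on $f$, and $a$ is arbitrarily large.

**(2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5).** For the first implication, take $A_n=\{f_n\ne0\}$. The other two are immediate from the definitions.

**(5)$\Rightarrow$(1).** Suppose that $\int_\Omega a^s\,d\mu=\infty$ for some $a>1$, and fix $b>a$. Put
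$$
E_n=\{n\le s<n+1\},\qquad n\ge1.
$$
Then $\sum_n a^{n+1}\mu(E_n)=\infty$, while $\sum_n a^{n+1}b^{-n}<\infty$. So $\mu(E_n)\ge b^{-n}$ for infinitely many $n$. Keep only these $n$, and write $e_n=e_{E_n}$. Then
$$
e_n^{\,p}=\frac{\chi_{E_n}}{\mu(E_n)}\le b^n\chi_{E_n}\le b^s .
$$
The lower bound in (B) therefore gives $\rho_q(be_n)\ge\rho_p(e_n)=1$.

Let $g=\sum c_ne_n$ be a finite sum with $\|bg\|_q<1$. Then $\rho_q(bg)<1\le\rho_q(be_n)$, so by disjointness every $|c_n|<1$. Hence $|g|^p\le b^s$, and the lower bound in (B) gives
$$
\rho_p(g)\le\rho_q(bg)<1 .
$$
Thus $\|g\|_p\le1$. By homogeneity,
$$
\|g\|_p\le b\,\|g\|_q \tag{D}
$$
on the span of the $e_n$. Since $i$ is bounded, (D) extends to the closed span, and (5) fails.

**(1)$\Leftrightarrow$(6).** For $0<t<m$ put
$$
u(t)=\frac{1}{(1/s)^*(m-t)}.
$$
This function is finite, nonincreasing and distributed like $s$, so $\int_\Omega a^s\,d\mu=\int_0^m a^{u(t)}\,dt$. Condition (6) says that $t^{1/u(t)}\to0$ as $t\to0^+$. Equivalently, for every $a>1$,
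$$
a^{u(t)}\le 1/t\quad\text{for all sufficiently small }t. \tag{E}
$$
If (1) holds, then $t\,a^{u(t)}\le\int_0^ta^{u(y)}\,dy\to0$, which gives (E). Conversely, (E) for $a^2$ gives $a^{u(t)}\le t^{-1/2}$ near $0$, so the nonincreasing function $a^u$ is integrable on $(0,m)$. $\qquad\blacksquare$

## 3. By-products

The proof of Theorem 1 is complete. This section records what else the argument gives.

### Bounded exponents

Condition (1) is unchanged when $s$ is multiplied by a function bounded above and bounded away from $0$. The proof of (1)$\Leftrightarrow$(6) applies to any positive finite measurable function in place of $s$.

So if $q$ is bounded, $s$ may be replaced by $p/(p-q)$ in (1) and (6). This is [5, Theorem 4.1]. If $p$ is bounded, $s$ may be replaced by $1/(p-q)$, which gives the criterion of [3].

### The exact constant

Keep the hypotheses of Theorem 1, and put
$$
R=\sup\Big\{a\ge1:\int_\Omega a^s\,d\mu<\infty\Big\}\in[1,\infty].
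$$
Attach a number to each of the six conditions:
$$
\begin{aligned}
\gamma_1&=1/R,\\
\gamma_2&=\sup_{(A_n)}\ \limsup_n\ \sup_{\|f\|_p\le1}\|f\chi_{A_n}\|_q,\\
\gamma_3&=\sup_{(f_n)}\ \limsup_n\|f_n\|_q,\\
\gamma_4&=\sup_{(f_n)}\ \inf\{\|g\|_q: g\in\operatorname{span}(f_n),\ \|g\|_p=1\},\\
\gamma_5&=\text{the same supremum as }\gamma_4,\text{ restricted to } f_n=e_{E_n},\\
\gamma_6&=\limsup_{x\to m^-}\,(m-x)^{(1/s)^*(x)}.
\end{aligned}
$$
Here $(A_n)$ runs over sequences of measurable sets with $\chi_{A_n}\to0$ a.e., and $(f_n)$ runs over normalized disjoint sequences in $L^{p(\cdot)}$. An empty supremum is $0$. Condition $(k)$ of Theorem 1 says that $\gamma_k=0$.

**Theorem 2.** $\gamma_1=\gamma_2=\gamma_3=\gamma_4=\gamma_5=\gamma_6$.

*Proof.* The definitions give $\gamma_5\le\gamma_4\le\gamma_3\le\gamma_2$. Let $a\ge1$ be such that $a^s$ is integrable. Then (C) gives $\gamma_2\le1/a$. Also $t\,a^{u(t)}\to0$ as above, so $\gamma_6\le1/a$. Thus every $\gamma_k\le1/R$, which settles the case $R=\infty$.

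Let $R<\infty$ and take any $b>a>R$. Then $a^s$ is not integrable, so (D) gives $\gamma_5\ge1/b$. If $\gamma_6<1/b$, then $b^{u(t)}\le1/t$ near $0$. This gives $a^{u(t)}\le t^{-\theta}$ near $0$, with $\theta=\log a/\log b<1$, so $a^s$ is integrable, a contradiction. Hence $\gamma_6\ge1/b$ too. Let $b\downarrow R$. $\qquad\blacksquare$

### Infinite measure

The next statement is [5, Theorem 6.3]. It is proved there by a case distinction and Nakano sequence spaces. The argument for (D), with $b=1$, proves it directly. Here *atomless* means that every set of positive measure contains a set of strictly smaller positive measure.

**Proposition 3.** *If $\mu$ is atomless and infinite, no bounded inclusion $L^{p(\cdot)}\hookrightarrow L^{q(\cdot)}$ is DSS.*

*Proof.* The inclusion forces $q\le p$ a.e. Otherwise there are constants $\alpha<\beta$ and a set $A$ of finite positive measure on which $p\le\alpha<\beta\le q$. Then
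$$
L^\alpha(A)\subset L^{p(\cdot)}(A)\subset L^{q(\cdot)}(A)\subset L^\beta(A),
$$
which is false for an atomless measure.

Take disjoint sets $E_n$ of measure $1$. If a finite sum $g=\sum c_n\chi_{E_n}$ has $\|g\|_q\le1$, then every $|c_n|\le1$. Hence $\rho_p(g)\le\rho_q(g)\le1$. So $\|g\|_p\le\|g\|_q$ on the span of the $\chi_{E_n}$, and the inclusion is an isomorphism on its closure. $\qquad\blacksquare$

## References

[1] C. Bennett and R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[2] L. Diening, P. Harjulehto, P. Hästö and M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Mathematics 2017, Springer, 2011.

[3] D. E. Edmunds, A. Gogatishvili and A. Nekvinda, *Almost-compact and compact embeddings of variable exponent spaces*, Studia Math. 268 (2023), 187–211. arXiv:2101.00182.

[4] J. Flores, F. L. Hernández, C. Ruiz and M. Sanchiz, *On the structure of variable exponent spaces*, Indag. Math. 31 (2020), 831–841. arXiv:1911.03613.

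[5] F. L. Hernández, C. Ruiz and M. Sanchiz, *Disjointly strictly singular inclusions between variable Lebesgue spaces*, arXiv:2406.14175 (2024). Published as *Disjointly strictly singular and L-weakly compact inclusions between variable Lebesgue spaces*, J. Math. Anal. Appl. 550 (2025), no. 2, 129634.

[6] H. Nakano, *Modulared sequence spaces*, Proc. Japan Acad. 27 (1951).
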